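# Gain and the sharp limit of fast and slow light enhancement in a $q$-deformed optomechanical system

Claude

*Autonomous unpublished manuscript*

## Abstract

Deformation of the oscillator algebra has been proposed as a source of gain and of enhanced fast and slow light in a two-cavity optomechanical system. That proposal replaces the deformed commutator by a number, and its transmission formula is shown here to allow neither gain nor millisecond delays for real $q$. The full quantum input–output dynamics is then solved in two strong-pump limits. For every real $q\neq1$, a deformed cavity turns the system into an amplifier, with more than 27 dB of gain at the parameters of the original proposal. When $q$ is a root of unity of level $l$, the system can reproduce the non-deformed device in slow motion. Every group delay and advance is then multiplied by a factor $S$, with unchanged transmission and quantum noise and without a gain medium. Such a factor is attainable if and only if $S=o(l^{1/3})$, and the upper bound holds for every Hamiltonian. For real $q$, no factor above one is attainable. These results determine how far deformation can enhance fast and slow light without adding noise.

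## 1 Introduction

The $q$-deformed oscillator was introduced by Macfarlane and Biedenharn [1]. Man'ko et al. [2] interpreted it as a nonlinear oscillator whose frequency depends on its amplitude. Its damping has been studied in [3], and sub- and superluminal propagation in a deformed condensate in [4].

In cavity optomechanics, fast and slow light accompany optomechanically induced transparency (OMIT) [5]. In [6] the delay at an ideal one-cavity window was found to be bounded by the mechanical ringdown time. Much longer delays have been obtained in two ways. In [7] the delay diverges at a phase singularity, where the transmitted amplitude vanishes. In [8] it diverges as an active cavity compensates the loss of a passive one, and an active medium adds spontaneous emission noise. Probe gain outside the resolved-sideband regime is also known [9].

Kundu and Miszczak [10] joined these subjects in a system of two deformed cavities and two mirrors. They reported gain for $0<q<0.5$, delays and advances of milliseconds, and an enhancement for the anyon levels $l=2,3$. They left higher levels and unequal deformations open. Their calculation evaluates each deformed commutator at the fixed occupation $N=1$.

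Here we keep their Hamiltonian and treat the commutators as operators. We first show that the reported gain and millisecond delays do not follow from their formula. We then prove two results.

- Gain occurs for every real $q\ne1$ at strong pumping (Theorem 1).
- At roots of unity, all delays and advances can be multiplied by an unbounded factor at unchanged transmission and noise. The attainable factors are exactly those that are $o(l^{1/3})$ (Theorem 2).

The mechanism behind the second result has a counterpart in driven superradiance. Somech and Shahmoon [11] found that approximate eigenstates of the lowering operator of $N$ collective spins radiate coherent light, and persist until the inversion falls to order $N^{-1/3}$. Barberena and Rey [12] analysed the critical steady state, and group delay near critical slowing in atomic arrays was studied in [13]. The exponent $1/3$ is therefore known for those steady states. To our knowledge, the limit theorems for the coupled deformed dynamics and the Hamiltonian-independent converse are new. Our convergence criterion is the Trotter–Kato method of Bouten, van Handel and Silberfarb [14].

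Section 2 recalls the algebra and Section 3 defines the model. Section 4 sets up the dynamics and the output field. Section 5 treats real $q$, Section 6 treats roots of unity, and Section 7 concludes. The longer proofs are in the appendices.

## 2 Preliminaries

### 2.1 $q$-deformed harmonic oscillator

The deformed annihilation operator acts on number states by

$$A|n\rangle=\sqrt{[n]}\,|n-1\rangle,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad [A,A^\dagger]=[N+1]-[N].$$

By real $q$ we mean $q>0$. With $\lambda=|\ln q|$,

$$[A,A^\dagger]=\frac{\cosh\lambda(N+\frac12)}{\cosh(\lambda/2)}\ge1. \tag{1}$$

### 2.2 Roots of unity

At level $l$ we take $q=e^{i\theta}$, with $\theta=\pi/d$ and $d=l+2$. Then $[n]=\sin n\theta/\sin\theta$, and the oscillator has the $d$ states $|0\rangle,\dots,|d-1\rangle$. Its commutator passes through zero at half filling.

Ref. [10] uses $q=e^{2\pi i/(l+2)}$ instead. For even $l$ this is our oscillator with $d=(l+2)/2$. For odd $l$ some $[n]$ is negative before the first zero, so there is no Fock representation with positive norm. As in [10], "anyon model" labels the algebra, and no braiding is involved.

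## 3 Model

The modes $j=c1,c2,m1,m2$ are two cavities and two mirrors, each with its own $q_j$. In the frame of the pump, the Hamiltonian of [10] is

$$H=\sum_{i=1}^2\Big[\Delta_iA_{ci}^\dagger A_{ci}+\omega_{mi}A_{mi}^\dagger A_{mi}-g_iA_{ci}^\dagger A_{ci}(A_{mi}+A_{mi}^\dagger)\Big]+g(A_{c1}^\dagger A_{c2}+\text{h.c.})+i(\varepsilon A_{c1}^\dagger-\varepsilon^*A_{c1}). \tag{2}$$

Each mode couples to its own zero-temperature Markovian field through $L_j=\sqrt{2\kappa_j}A_j$ [15]. We write $\kappa_{ci}=\kappa_i$ and $\kappa_{mi}=\gamma_i$. The probe is the input field of cavity 1. Since $[1]=1$, the ringdown time of a single quantum is $1/\kappa_j$ for every $q_j$.

Modes with real $q_j$ are defined with a Fock cutoff, which is sent to infinity before any other limit.

## 4 Dynamics of the system

The quantum Langevin equations and the output fields are

$$\dot A_j=[A_j,A_j^\dagger]\Big(-i\frac{\partial H}{\partial A_j^\dagger}-\kappa_jA_j-\sqrt{2\kappa_j}f_j^{\rm in}\Big),\qquad f_j^{\rm out}=f_j^{\rm in}+\sqrt{2\kappa_j}A_j. \tag{3}$$

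The commutator multiplies the damping and the noise as well as the Hamiltonian terms. This differs from [10]. It is what results when the field couples to $A_j$, as the drive and the output relation of [10] assume for cavity 1. Both theorems concern Eq. (3).

### 4.1 Dynamics under fluctuations

Let $\bar a_j$ be a stationary solution of the non-deformed classical equations. We raise the pump by the scaling $\varepsilon\to\nu\varepsilon$, $g_i\to g_i/\nu$. The stationary amplitudes become $\nu\bar a_j$, while

$$G_i=g_i\bar a_{ci},\qquad \tilde\Delta_i=\Delta_i-2g_i\operatorname{Re}\bar a_{mi}$$

stay fixed.

Put $B_j=A_j-\nu\bar a_j$ and subtract the constant background from each output. This replaces $L_j$ by $\sqrt{2\kappa_j}B_j$ and adds $i\nu\sum_j\kappa_j(\bar a_j^*B_j-\bar a_jB_j^\dagger)$ to $H$. The shift uses no commutation relation within a mode, so the linear terms cancel for every $q_j$. Up to a constant the Hamiltonian is exactly $H_2+H_3$, where

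$$H_2=\sum_i\Big[\tilde\Delta_iB_{ci}^\dagger B_{ci}+\omega_{mi}B_{mi}^\dagger B_{mi}-(G_iB_{ci}^\dagger+G_i^*B_{ci})X_i\Big]+g(B_{c1}^\dagger B_{c2}+\text{h.c.}),$$

$$H_3=-\nu^{-1}\sum_ig_iB_{ci}^\dagger B_{ci}X_i,\qquad X_i=B_{mi}+B_{mi}^\dagger. \tag{4}$$

The *reference device* has ordinary bosons $a_j$ in place of $B_j$, and no $H_3$. It is the usual linearized system with Stokes terms retained. Omitting the vacuum inputs,

$$\begin{aligned}
\dot a_{c1}&=-(\kappa_1+i\tilde\Delta_1)a_{c1}-iga_{c2}+iG_1X_1-\sqrt{2\kappa_1}f,\\
\dot a_{c2}&=-(\kappa_2+i\tilde\Delta_2)a_{c2}-iga_{c1}+iG_2X_2,\\
\dot a_{mi}&=-(\gamma_i+i\omega_{mi})a_{mi}+i(G_i^*a_{ci}+G_ia_{ci}^\dagger).
\end{aligned} \tag{5}$$

### 4.2 Output field

For a stable linear system and a probe $f=e^{-i\omega t}$, let $r(\omega)$ be the coefficient of $e^{-i\omega t}$ in the mean output. Gain means $|r|>1$. The group delay is $\tau=\partial_\omega\arg r$, positive for slow light and negative for fast light. The quantity $\mathcal A_T$ of [10] is $1-r$.

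We compare the nonlinear system with a linear one through the joint state of the modes and all fields. Let $U_\nu(t)$ be the joint unitary evolution up to the laboratory time $S_\nu t$, where a wave packet $f(t)$ stands for the laboratory packet $S_\nu^{-1/2}f(t/S_\nu)$. Its Hamiltonian and couplings are $S_\nu H$ and $\sqrt{S_\nu}L_j$.

**Definition.** The systems *converge with time unit $S_\nu$* to a linear system with evolution $U(t)$ if there are linear contractions $J_\nu$ between the mode Hilbert spaces such that $\|J_\nu u\|\to\|u\|$ for all $u$ and

$$\|U_\nu(t)J_\nu\Psi-J_\nu U(t)\Psi\|\to0 \tag{6}$$

for every $t$ and every joint state $\Psi$ of modes and fields. If the limit is the reference device, we call the systems an *$S$-fold slow replica*.

The map $J_\nu$ prepares the modes at the operating point. Equation (6) implies that the state of the outgoing fields converges in trace norm, for any probe pulse. The statistics of every output measurement therefore converge, quantum noise included. The values of $r$ and $\tau$ below are those of the limit.

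## 5 Results

For illustration we use the parameters of [10]. In units of $2\pi\times$MHz they are

$$\tilde\Delta_i=\omega_{mi}=51.8,\quad \gamma_i=0.041,\quad \kappa_1=g=15,\quad \kappa_2=0.027,\quad |G_i|=10. \tag{7}$$

All numbers below are evaluations of closed formulas.

### 5.1 Non-deformed case

In the resolved-sideband approximation, the central window has $|r|^2\approx0.98$ and $\tau\approx2\kappa_1/|G_1|^2\approx48$ ns. The mechanical ringdown time is $1/\gamma_i\approx3.9\ \mu$s.

The Stokes terms give only a small gain. To see this, take $g=0$, $G_1$ real and $z=\kappa_1+i\tilde\Delta_1$. Let $c,\tilde c,x$ be the coefficients of $e^{-i\omega t}$ in $a_{c1},a_{c1}^\dagger,X_1$, and put $\tilde r=\sqrt{2\kappa_1}\tilde c$. Equation (5) gives $x=m(\omega)G_1(c+\tilde c)$, with

$$m(\omega)=\frac{2\omega_m}{\omega_m^2+(\gamma-i\omega)^2},$$

and

$$|r|^2-|\tilde r|^2=1-2G_1^2|c+\tilde c|^2\operatorname{Im}m,\qquad -(z^*-i\omega)\tilde r=(z-i\omega)r+(z^*+i\omega).$$

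For $\omega>0$ we have $\operatorname{Im}m>0$. Hence $|r|^2-1\le\rho^2(1+|r|)^2$, where $\rho=|z-i\omega|/|z^*-i\omega|$. For $\tilde\Delta_1>0$ this gives

$$|r|\le\frac{\kappa_1^2+\tilde\Delta_1^2+\omega^2}{2\tilde\Delta_1\omega}. \tag{8}$$

With the values (7), the gain is below 1 dB throughout the cavity line $|\omega-\tilde\Delta_1|\le\kappa_1$, for every $G_1$.

### 5.2 $q$-deformed case

#### 5.2.1 A frozen commutator gives no gain

In [10] the commutators are replaced by numbers $\chi_j$, which are positive for real $q$. The continued fraction given there for $\mathcal A_T$ can be written as

$$\mathcal A_T=2\kappa_1[M^{-1}]_{11},\qquad M=\operatorname{diag}(\kappa_j)-i\omega+i\chi^{1/2}T_0\chi^{1/2}.$$

Here $\chi=\operatorname{diag}(\chi_j)$, and $T_0$ is the Hermitian $4\times4$ matrix of frequencies and couplings.

With $v=M^{-1}e_1$,

$$\operatorname{Re}\mathcal A_T=2\kappa_1\sum_j\kappa_j|v_j|^2\ge\tfrac12|\mathcal A_T|^2.$$

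Thus $|1-\mathcal A_T|\le1$ and $0\le\operatorname{Re}\mathcal A_T\le2$.

The four poles and three zeros of $\mathcal A_T$ come from the eigenvalues of $M$ and of a principal submatrix. They therefore lie at least $\kappa_{\min}=\min_j\kappa_j$ below the real axis, and

$$-3/\kappa_{\min}\le\partial_\omega\arg\mathcal A_T\le4/\kappa_{\min}.$$

For the damping rates (7), this derivative is less than 24 $\mu$s in modulus, for all real $q_j$ and all couplings. The negative absorption and the millisecond delays reported in [10] for real $q$ are thus incompatible with the formula printed there.

#### 5.2.2 Gain for every real deformation

Let the set $F$ of deformed modes be $\{c1\}$ or $\{c1,c2\}$. Let $Z$ be the corresponding block of

$$\begin{pmatrix}\kappa_1+i\tilde\Delta_1&ig\\ ig&\kappa_2+i\tilde\Delta_2\end{pmatrix}.$$

**Theorem 1.** *Fix real $q_j\ne1$, not necessarily equal, for $j\in F$, and leave the other modes non-deformed. Assume that $Z$ is invertible and that $\bar a_j\neq0$ for $j\in F$. As $\nu\to\infty$, the system converges with time unit $1$ to the linear system obtained from Eq. (5) by setting $\dot a_j=0$ for $j\in F$. The limit does not depend on the $q_j$.*

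The proof is in Appendix B. Physically, the commutator (1) grows with the pump, so the cavity responds instantaneously and stops resolving the sidebands. The limit is a bad-cavity optomechanical amplifier [9], although the bare cavity may resolve the sidebands well. The statement is not uniform as $q\to1$.

We evaluate the response for equal mirrors in two cases:

- (a) $F=\{c1\}$ and $g=0$;
- (b) both cavities deformed, $g\ne0$ and $\kappa_2=0$.

We assume $\tilde\Delta_2\neq0$. In both cases the $G_i$ can be taken real. Define

$$\delta=\tilde\Delta_1-\frac{g^2}{\tilde\Delta_2},\quad z=\kappa_1+i\delta,\quad v=\Big(G_1,-\frac{gG_2}{\tilde\Delta_2}\Big)^{T},\quad K=\frac{2\delta}{|z|^2}vv^T+\operatorname{diag}\Big(0,\frac{2G_2^2}{\tilde\Delta_2}\Big).$$

Eliminating the cavities gives $z\,a_{c1}=iv\cdot X-\sqrt{2\kappa_1}f$. At frequency $\omega$, the mirrors then obey

$$(m^{-1}-K)X=-\sqrt{2\kappa_1}\,vf/z.$$

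The matrix $K$ is real and symmetric. Let $k_\pm$ be its eigenvalues and $e_\pm$ its orthonormal eigenvectors, and put

$$\Omega_\pm^2=\omega_m^2+\gamma^2-2\omega_mk_\pm,\qquad C_\pm=\frac{2\kappa_1\omega_m(v\cdot e_\pm)^2}{|z|^2\gamma\,\Omega_\pm}.$$

The limit is stable exactly when $\Omega_\pm^2>0$, and then

$$r(\omega)=-\frac{z^*}{z}\Big[1+\sum_\pm\frac{2i\gamma\Omega_\pm C_\pm}{\Omega_\pm^2-\omega^2-2i\gamma\omega}\Big]. \tag{9}$$

Each nonzero term of the sum has a real part of sign opposite to $\omega$, and equals $-C_\pm$ at its own resonance. Therefore $|r(\omega)|>1$ for every $\omega<0$, and

$$|r(\Omega_\pm)|\ge C_\pm-1. \tag{10}$$

In case (a) only one term is present. Then $|r(\Omega)|=|C-1|$ and $\tau(\Omega)=C/[\gamma(C-1)]$. The remaining values of (7) give $\Omega/2\pi\approx48.1$ MHz and $C\approx27.1$. This is a gain of 28.3 dB with a delay of 4.0 $\mu$s, against less than 1 dB without deformation.

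In case (b), with $g=\kappa_1$, they give $\Omega_+/2\pi\approx46.4$ MHz and $C_+\approx25.0$. By Eq. (10) the gain exceeds 27.5 dB. Stability and gain persist, by continuity, for small $g$ in case (a) and small $\kappa_2$ in case (b).

## 6 Anyon models: $q$ as a root of unity

At a root of unity, a strong pump can make the commutator small. This slows the Hamiltonian motion, the damping and the noise together. The following theorem determines how far the slowing can go.

**Theorem 2.** *Fix a reference device with all $\kappa_j>0$ and all $\bar a_j\ne0$. Let $d=l+2\to\infty$, and let $S=S(d)$.*

*(i) Suppose that $S\ge2$ and $S/d^{1/3}\to0$. Then the system (2) is an $S$-fold slow replica for the choice*

$$q_j=e^{i\pi/d_j},\qquad d_j=\text{the integer nearest to }\frac{d\,|\bar a_j|^2}{\max_k|\bar a_k|^2},\qquad \nu^2=\frac{d\sqrt{1-S^{-2}}}{\pi\max_k|\bar a_k|^2}. \tag{11}$$

*(ii) Conversely, consider any $S$-fold slow replica made of four oscillators, each with real $q_j$ or with $q_j=e^{i\pi/d_j}$ and $d_j\le d$. Let the couplings be $\sqrt{2\kappa_j}(A_j-\alpha_j)$, with arbitrary offsets $\alpha_j$, and let the Hamiltonians be arbitrary. Then $S/d^{1/3}\to0$.*

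*(iii) If all $q_j$ in (ii) are real, then $\limsup S\le1$.*

Part (i) is proved in Appendix C. Parts (ii) and (iii) are proved in Appendix E, using the spectral bound of Appendix D.

Let $r_0$ and $\tau_0$ describe a stable reference device. In laboratory units the response of the replica is

$$r(\omega)=r_0(S\omega),\qquad \tau(\omega)=S\,\tau_0(S\omega). \tag{12}$$

Every transparency window keeps its height and its noise. Its offset from the pump and its width shrink by $S$, so the delay–bandwidth product is unchanged. Every nonzero delay or advance grows without bound as $S\to\infty$ and eventually exceeds all the bare ringdown times. In contrast to [7], the transmitted amplitude does not tend to zero. In contrast to [8], there is no active element.

The levels required are high. A factor $S=100$ takes a 48 ns window of 98% transmission past the ringdown time of Section 5.1, and Theorem 2 then calls for $l\gg10^6$. A millisecond calls for $l\gg10^{13}$. Part (ii) shows that no other Hamiltonian improves this scaling.

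## 7 Summary and conclusions

We have analysed the $q$-deformed optomechanical system without freezing its commutators. Real deformation produces large gain at strong pumping for every $q\ne1$, but cannot slow the device down as a whole. Root-of-unity deformation multiplies all delays and advances by any factor $o(l^{1/3})$ at unchanged transmission and noise, and no larger factor is possible. Both theorems allow unequal deformations.

The theorems are asymptotic. They concern pulses of finite duration, in the chosen time unit, sent into a system prepared at its operating point. We make no claim about $t\to\infty$ at fixed pump, or about the size of the effect at $l=2,3$. The converse concerns replicas of all the outgoing fields, so it does not cover schemes that protect the probe while emitting extra noise into the other baths. Whether such schemes can exceed $l^{1/3}$ with the Hamiltonian (2) remains open.

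## Appendix A Convergence criterion

Consider an open system with Hamiltonian $H$, coupling vector $L$ and constant scattering matrix $R$. Take coherent input and output fields with constant amplitudes $f$ and $h$ on $[0,t]$. The matrix element $\langle h|U(t)|f\rangle$ is the contraction semigroup $e^{t\mathcal K}$ on the modes, where [14]

$$\mathcal K=-iH-\tfrac12L^\dagger L+h^\dagger L-L^\dagger Rf+h^\dagger Rf-\tfrac12(|f|^2+|h|^2). \tag{A1}$$

Step-function amplitudes give products of such semigroups. The nonlinear systems have $R=1$. Our limits are linear open oscillator systems, whose evolutions are unitary [15,16].

**Lemma A.** *Suppose that for all $f,h$, and all $u$ in a core of $\mathcal K$, there are vectors $u_\nu$ with $\|u_\nu-J_\nu u\|\to0$ and $\|\mathcal K_\nu u_\nu-J_\nu\mathcal Ku\|\to0$. Then Eq. (6) holds.*

*Proof.* For contraction semigroups, the Trotter–Kato theorem [17, Ch. 1, Thm. 6.1] states that this hypothesis implies $\|e^{t\mathcal K_\nu}J_\nu u-J_\nu e^{t\mathcal K}u\|\to0$ for all $u$ and $t$. The same then holds for finite products. Coherent states with step amplitudes span a dense set, so $J_\nu^\dagger U_\nu J_\nu\to U$ weakly. The square of the norm in Eq. (6) is

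$$\|J_\nu\Psi\|^2+\|J_\nu U\Psi\|^2-2\operatorname{Re}\langle U\Psi,J_\nu^\dagger U_\nu J_\nu\Psi\rangle,$$

which tends to zero. ∎

Finite combinations of Fock states form a core for our limits. Indeed, $\mathcal K$ has degree at most two in $a_j,a_j^\dagger$, and both $\mathcal K$ and its formal adjoint are dissipative on these vectors. Let $v$ be orthogonal to their image under $1-\mathcal K$, and let $P_n$ project onto at most $n$ quanta. Then

$$\|P_nv\|^2=\operatorname{Re}\langle P_nv,\mathcal K^\dagger v\rangle\le\text{const}\cdot n\,\|(P_{n+2}-P_{n-2})v\|^2 .$$

The squared norms on the right are summable over $n$, so the right side has lower limit zero. Hence $v=0$.

## Appendix B Proof of Theorem 1

**One deformed cavity.** Write $B=A-\alpha$, where $|\alpha|$ is proportional to $\nu$. The normalized $q$-coherent state

$$\phi\propto\sum_n\frac{\alpha^n}{\sqrt{[n]!}}|n\rangle$$

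satisfies $B\phi=0$. Let $n_0$ be the largest integer with $[n_0]\le|\alpha|^2$. For $n\ge1$ we have $e^\lambda[n]\le[n+1]\le2\cosh\lambda\,[n]$. Therefore, uniformly in $|\alpha|\ge1$,

$$|\phi_{n_0+j}|^2\le e^{-\lambda|j|(|j|-1)/2},\qquad [n_0+j+1]\le|\alpha|^2(2\cosh\lambda)^{|j|+1}. \tag{B1}$$

For any function $p$,

$$B\,p(N)\phi=\alpha\,\big(p(N+1)-p(N)\big)\phi .$$

Define $\xi_m=\alpha^{-m}\binom{N-n_0}{m}\phi$ for $m=0,1,2$, and $\xi_{-1}=0$. Pascal's rule and Eq. (B1) give

$$B\xi_m=\xi_{m-1},\qquad\|\xi_m\|=O(\nu^{-m}),\qquad\|B^\dagger\xi_m\|=O(\nu^{1-m}). \tag{B2}$$

For two deformed cavities we use tensor products labelled by a multi-index $m$. Equation (B2) then holds with $|m|$ in the exponents.

**The generator.** Let $B$ now be the column of the $B_j$, $j\in F$, and put $\ell=\operatorname{diag}(\sqrt{2\kappa_j})_{j\in F}$. Write

$$H_2=H_0+B^\dagger TB+B^\dagger E+E^\dagger B,$$

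where $H_0$ and $E$ act on the non-deformed modes. The components of $E$ are $-G_iX_i$, with $gB_{c2}$ added if $F=\{c1\}$. They commute with each other. We also have $Z=\frac12\ell^2+iT$.

Equation (A1) becomes

$$\mathcal K_\nu=\mathcal K_0+B^\dagger(P-ZB)+QB+\frac i\nu\sum_{i\in F}g_iB_i^\dagger X_iB_i,\qquad P=-iE-\ell f,\quad Q=-iE^\dagger+h^\dagger\ell.$$

Here $\mathcal K_0$ contains the scalars and the terms acting only on non-deformed modes. The cubic term of a non-deformed cavity is $O(\nu^{-1})$ on the vectors used below, and is left out.

Let $u$ be a finite combination of displaced Fock states of the non-deformed modes. Set $J_\nu u=\xi_0\otimes u$ and $Y=Z^{-1}P$. Define $w=O(\nu^{-1})$ by $(Zw)_i=ig_iX_iY_iu/\nu$, and put

$$u_\nu=u'+u'',\qquad u'=\sum_{|m|\le2}\xi_m\otimes Y^mu,\qquad u''=\sum_{i\in F}\xi_{e_i}\otimes w_i .$$

Since $B_ju'=\sum_{|m|\le1}\xi_m\otimes Y_jY^mu$, Eq. (B2) gives the following.

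- The vector $B^\dagger(P-ZB)u'$ contains only terms $B_i^\dagger\xi_m$ with $|m|=2$, so it is $O(\nu^{-1})$.
- The cubic term maps $u'$ to $\sum_iB_i^\dagger\xi_0\otimes(Zw)_i+O(\nu^{-1})$. Its leading part is cancelled by $-B^\dagger ZBu''$.
- All other terms acting on $u''$ are $O(\nu^{-1})$.
- We have $(\mathcal K_0+QB)u'=\xi_0\otimes(\mathcal K_0+QY)u+O(\nu^{-1})$.

Thus

$$\mathcal K_\nu u_\nu=J_\nu(\mathcal K_0+QZ^{-1}P)u+O(\nu^{-1}),\qquad u_\nu=J_\nu u+O(\nu^{-1}).$$

These vectors decay faster than exponentially in the occupation numbers. The errors caused by the Fock cutoff therefore vanish when it is removed.

**The limit.** Using $Z+Z^\dagger=\ell^2$, the operator $\mathcal K_0+QZ^{-1}P$ has the form (A1), with

$$R=1-\ell Z^{-1}\ell,\qquad L=-i\ell Z^{-1}E,\qquad H=H_0+E^\dagger\frac{Z^{-1}-(Z^{-1})^\dagger}{2i}E .$$

Here $R$ and $L$ refer to the channels in $F$, and the other channels are unchanged. These are the coefficients for adiabatic elimination of ordinary oscillators [18]. Their Langevin equations and outputs follow from Eq. (5) by substituting $a_F=-Z^{-1}(iE+\ell f^{\rm in})$. Lemma A completes the proof. ∎

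## Appendix C Proof of Theorem 2(i)

We treat one mode at a time and drop its label. A rotation $e^{i\varphi N}$ makes the amplitude $\alpha=\nu|\bar a|$ real. It multiplies $B$ by a phase, which we absorb in the limiting annihilation operator.

Let $b(x)=\sin\theta x/\sin\theta$. Equation (11) gives

$$\alpha^2\sin\theta=\sqrt{1-S^{-2}}+O(1/d),$$

which is less than $1$ for large $d$ because $S^2/d\to0$. Define the real number $n_0\in(0,\pi/2\theta)$ by $b(n_0)=\alpha^2$, and put

$$\chi=b'(n_0)=\frac{\theta}{\sin\theta}\sqrt{1-\alpha^4\sin^2\theta},\qquad \sigma=\frac{\alpha}{\sqrt\chi},\qquad\eta=\frac{\sigma\theta}{\chi}.$$

Then $S\chi\to1$ and $\sigma\to\infty$. Moreover

$$\eta=O\big((S^3/d)^{1/2}\big)\to0,\qquad \sigma\theta\to0. \tag{C1}$$

Set $y_n=(n-n_0)/\sigma$. Since $\pi/3-o(1)\le\theta n_0\le\pi/2$, this grid becomes dense and eventually spans any bounded interval. Define on $L^2(\mathbb R)$

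$$(J_\nu u)_n=\sqrt\sigma\int_{y_n}^{y_{n+1}}u(y)\,dy .$$

This map is a contraction, and $\|J_\nu u\|\to\|u\|$. For $u\in C_c^\infty$, the sampled vector $\hat u_n=\sigma^{-1/2}u(y_n)$ satisfies $\|\hat u-J_\nu u\|\to0$.

Let $w(y)=\sqrt{b(n_0+\sigma y)}/\alpha$. For large $d$ we have exactly

$$B\hat u=\sqrt\chi\,\widehat{D_+u},\qquad B^\dagger\hat u=\sqrt\chi\,\widehat{D_-u},$$

where

$$D_+u=\sigma\big[w(y+\sigma^{-1})u(y+\sigma^{-1})-u(y)\big],\qquad D_-u=\sigma\big[w(y)u(y-\sigma^{-1})-u(y)\big].$$

The function $p=\sigma(w^2-1)$ satisfies $p(0)=0$, $p'(0)=1$ and

$$|p^{(k)}|\le\frac{\theta}{\sin\theta}\,\eta\,(\sigma\theta)^{k-2}\qquad(k\ge2).$$

By Eq. (C1), $\sigma(w-1)=p/(w+1)$ tends to $y/2$ locally uniformly, with all derivatives. Hence

$$D_\pm u_\nu\to(\pm\partial_y+y/2)u\quad\text{in }C_c^\infty\qquad\text{whenever }u_\nu\to u\text{ in }C_c^\infty .$$

The operators $a=\partial_y+y/2$ and $a^\dagger=-\partial_y+y/2$ obey $[a,a^\dagger]=1$. Iterating, any polynomial in $\sqrt SB$ and $\sqrt SB^\dagger$, applied to $\hat u$, differs by $o(1)$ from $J_\nu$ applied to the same polynomial in $a,a^\dagger$ acting on $u$.

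Now take tensor products over the four modes. In the time unit $S$, the coefficients of the system are

$$\sqrt{2\kappa_j}\,\sqrt SB_j,\qquad SH_2(B)=H_2(\sqrt SB),\qquad SH_3(B)=S^{-1/2}H_3(\sqrt SB).$$

The last one vanishes in the limit because of its factor $1/\nu$. Thus $\|\mathcal K_\nu\hat u-J_\nu\mathcal Ku\|\to0$, where $\mathcal K$ belongs to the reference device.

Products of $C_c^\infty$ functions span a core, since they approximate the Fock states in the Schwartz topology. Lemma A applies. ∎

## Appendix D Singular values of the displaced operator

Let $s_0\le s_1\le\dots$ be the singular values of $B=A-\alpha$.

**Lemma D.** *For every complex $\alpha$, the following hold.*

*(a) For real $q$ and any Fock cutoff, $s_1\ge1$.*

*(b) For $q=e^{i\pi/d}$ and $1\le k\le d-1$,*

$$s_k^2\ge\frac1{1100}\min\big(1,\;k^{4/3}d^{-1/3}\big).$$

*Proof of (a).* If $v$ vanishes on the top level, Eq. (1) gives $\|B^\dagger v\|^2\ge\|Bv\|^2+\|v\|^2$. These vectors form a subspace of codimension one, so the min–max principle gives the claim.

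*Proof of (b).* We may take $\alpha\ge0$ and $s=s_k<1/17$. Put $a_i=\sqrt{[i]}$, so that $a_d=0$ and $a_i\ge1$ for $1\le i<d$. Weyl's inequality gives $s\ge1-\alpha$, hence $\alpha\ge16s$. Also $s>0$, because $B$ is invertible for $\alpha>0$. With $u_d=0$,

$$(Bu)_{i-1}=a_iu_i-\alpha u_{i-1}\qquad(1\le i\le d).$$

*Step 1: a local inequality.* The set $I=\{i:a_i\ge\alpha\}$ is empty or an interval $[m+1,m']$. If it is not empty, we impose $u_m=0$ and leave out the site $m$. To each remaining site $n$ we assign a neighbour $n'$ and an index $i(n)$:

- for $n\in I$, take $n'=n-1$ and $i(n)=n$;
- for $n\notin I$, take $n'=i(n)=n+1$, so that $a_{i(n)}<\alpha$.

The map $n\mapsto i(n)$ is injective. Put $\rho_n=|(Bu)_{i(n)-1}|$. In both cases, the triangle inequality and $2xy\le x^2+y^2$ give

$$2\rho_n|u_n|\ge|a_{i(n)}-\alpha|\,|u_n|^2+\alpha\big(|u_n|^2-|u_{n'}|^2\big). \tag{D1}$$

*Step 2: choice of a vector.* Let $\mathcal E=\{n:|a_{i(n)}-\alpha|\le4s\}$. Impose $u_n=0$ at no more than $k-1$ sites of $\mathcal E$, chosen so that they split the rest of $\mathcal E$ into consecutive groups of at most $|\mathcal E|/k$ sites.

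There are at most $k$ linear conditions in all. Some unit vector $u$ in the span of the lowest $k+1$ right singular vectors satisfies them, and it has $\|Bu\|\le s$.

*Step 3: summation.* Divide the sites without an imposed zero into maximal runs of consecutive sites whose arrows $n\to n'$ point the same way. Each run leads to a site where $u$ vanishes, and contains at most $|\mathcal E|/k$ sites of $\mathcal E$. Summing Eq. (D1) along the arrows, the last term telescopes. We obtain

$$\sum_n|a_{i(n)}-\alpha|\,|u_n|^2\le2s,\qquad \alpha|u_n|^2\le2\sum_{j\in\text{run of }n}\rho_j|u_j| .$$

By the first inequality, at least half of $\|u\|^2$ lies on $\mathcal E$. By the second and Cauchy–Schwarz, this part is at most $2s|\mathcal E|/(\alpha k)$. Hence

$$\alpha k\le4s|\mathcal E|. \tag{D2}$$

*Step 4: counting.* Put $a_*^2=1/\sin\theta\le d/2$. On each half of $[0,d]$, the function $a(x)=\sqrt{\sin\theta x/\sin\theta}$ is monotone, with

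$$|dx/da|\le2a\,(1-a/a_*)^{-1/2}.$$

The range $|a-\alpha|\le4s$ has length at most $8s$, and $a\le5\alpha/4$ on it. Its preimage in each half therefore has length at most $5\alpha\sqrt{8sa_*}$. It follows that

$$|\mathcal E|\le2+10\alpha\sqrt{8sa_*}.$$

Insert this in Eq. (D2) and use $8s\le\alpha k/2$. This gives $k\le80s\sqrt{8sa_*}$, that is, $s^3\ge k^2/(51200\,a_*)$. Since $51200^{2/3}\,2^{-1/3}<1100$, the claim follows. ∎

## Appendix E Proof of Theorem 2(ii) and (iii)

Put $\Gamma_\nu=\sum_j\kappa_jB_j^\dagger B_j$, and let $\Lambda_p$ be the sum of its $p$ lowest eigenvalues. The vacuum matrix element of $U_\nu(t)$ is

$$V_\nu(t)=\exp[-St(iH_\nu+\Gamma_\nu)].$$

Let $V(t)$ be the corresponding operator of the reference device. Equation (6) implies $\|V_\nu(t)J_\nu u-J_\nu V(t)u\|\to0$.

Take orthonormal Fock states $u_1,\dots,u_p$. Let $D_\nu(t)$ be the Gram determinant of the vectors $V_\nu(t)J_\nu u_a$, and let $\Pi_t$ project onto their span. The Hamiltonian drops out of the derivative of $D_\nu$, and Ky Fan's minimum principle gives

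$$\frac{d}{dt}\ln D_\nu=-2S\operatorname{Tr}(\Pi_t\Gamma_\nu)\le-2S\Lambda_p .$$

As $\nu\to\infty$, $D_\nu(0)\to1$ and $D_\nu(t)$ tends to the Gram determinant of the vectors $V(t)u_a$. For small $t$ the latter equals

$$1-2t\sum_{a,j}\kappa_j\langle u_a,a_j^\dagger a_ju_a\rangle+o(t).$$

Letting first $\nu\to\infty$ and then $t\to0$, we obtain

$$\limsup S\Lambda_p\le\sum_{a=1}^p\sum_j\kappa_j\langle u_a,a_j^\dagger a_ju_a\rangle. \tag{E1}$$

The eigenvalues of $\Gamma_\nu$ are $\sum_j\kappa_js_{k_j}^2(B_j)$, labelled by multi-indices $(k_j)$.

For part (iii), take $p=2$, with the vacuum and one quantum in the least damped mode. The right side of Eq. (E1) is $\kappa_{\min}$. Lemma D(a) gives $\Lambda_2\ge\kappa_{\min}$. Hence $\limsup S\le1$.

For part (ii), fix $k\ge1$ and take the $p=(2k)^4$ Fock states with all occupations below $2k$. The right side of Eq. (E1) is at most $pk\sum_j\kappa_j$. At most $k^4=p/16$ multi-indices have all $k_j<k$. So for $d\ge k^4$, Lemma D gives

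$$\Lambda_p\ge\frac{15p}{16}\cdot\frac{\kappa_{\min}}{1100}\,k^{4/3}d^{-1/3}.$$

Consequently

$$\limsup\frac{S}{d^{1/3}}\le\frac{16\cdot1100}{15}\,\frac{\sum_j\kappa_j}{\kappa_{\min}}\,k^{-1/3}.$$

Since $k$ is arbitrary, $S/d^{1/3}\to0$. ∎
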